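\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\U}{{\rm U}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tom}{\tilde{\omega}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\title{Scalar-flat K\"ahler ALE surfaces without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lock and Viaclovsky proved, by gluing, that the minimal resolution of $\CC^2/\Gamma$ carries circle-invariant scalar-flat K\"ahler ALE metrics for every finite subgroup $\Gamma\subset\U(2)$ without complex reflections. We give a short proof which treats all groups at once and involves no gluing. The quotient of the punctured canonical bundle of the resolution by dilations is one of Kronheimer's hyperk\"ahler orbifolds. After one Poisson equation is solved on this orbifold, the desired metric is given by a closed formula. The same formula produces such a metric in every K\"ahler class.
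\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first fix the terminology of the main theorem. Throughout, $\Gamma$ is a finite subgroup of $\U(2)$ without complex reflections, that is, one which acts freely on $S^3$. We assume $\Gamma\neq\{1\}$, since otherwise the Euclidean metric has all the properties asked for below.

\begin{definition}
A \emph{resolution} of $\CC^2/\Gamma$ is a proper holomorphic map $\pi:\tX\to\CC^2/\Gamma$ from a connected smooth surface which is biholomorphic over the complement of the origin. It is \emph{minimal} if none of the components $E_1,\dots,E_k$ of $E=\pi^{-1}(0)$ is a $(-1)$-curve.
\end{definition}

From now on $\tX$ denotes the minimal resolution. It is unique, and the action of $\CC^*$ on $\CC^2/\Gamma$ by scalar multiplication lifts to it. We refer to this action as \emph{dilation}.

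For a tensor $A$ defined near infinity in $\RR^4$, the notation $A=O(r^{-\tau})$ will always include the derivative bounds $|\partial^jA|\leq C_jr^{-\tau-j}$ for all $j\geq0$.

\begin{definition}
A complete Riemannian $4$-manifold or $4$-orbifold is \emph{ALE of order $\tau$} with \emph{group at infinity} $\Gamma$ if the complement of a compact set can be identified with $(\RR^4\setminus\text{ball})/\Gamma$ in such a way that $g=g_{Euc}+O(r^{-\tau})$.
\end{definition}

Scalar-flat K\"ahler ALE metrics on minimal resolutions were found in the following stages.
\begin{itemize}
\item When $\Gamma$ consists of scalars, LeBrun \cite{LeB88} wrote down $\U(2)$-invariant examples.
\item When $\Gamma\subset\SU(2)$, Kronheimer \cite{Kro89} obtained hyperk\"ahler examples as finite-dimensional quotients.
\item When $\Gamma$ is cyclic, Calderbank--Singer \cite{CS04} constructed toric examples.
\item All remaining groups were treated by Lock--Viaclovsky \cite{LV19}. They use the classification of the groups to determine the singularities of certain quotients of LeBrun's metrics. They then glue in Calderbank--Singer spaces, or spaces built inductively from \cite{AR17}, by an ALE version of a theorem of Rollin--Singer. This gives anti-self-dual Hermitian metrics, which are finally shown to be conformally K\"ahler.
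\end{itemize}

Our purpose is to give a simpler proof of the main theorem of \cite{LV19}.

\begin{theorem}[Lock--Viaclovsky]
\label{main}
For every finite subgroup $\Gamma\subset\U(2)$ without complex reflections, the minimal resolution $\tX$ of $\CC^2/\Gamma$ carries scalar-flat K\"ahler metrics which are ALE of order $2$ with group at infinity $\Gamma$, and for which the circle $S^1\subset\CC^*$ acts by holomorphic isometries.
\end{theorem}

The proof is completed in Section \ref{metrics}, and runs as follows. Let $Z$ be the canonical bundle of $\tX$ with its zero section removed. The group $\CC^*$ acts on $Z$ in two ways, along the fibers and by dilation. The first quotient is $\tX$. We show that the second, $N$, is a crepant partial resolution of a Du Val singularity, so it carries one of Kronheimer's K\"ahler forms $\omega$. A Poisson equation on $N$ yields a function $u$ on $Z$ with $dd^cu\wedge\omega=0$. By the maximum principle, $\{u=0\}$ is a circle bundle over $\tX$. If $\eta$ generates the rotation of its fibers, then the required K\"ahler form is
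\begin{align*}
\tom=\iota_\eta\,(d^cu\wedge\omega)\big|_{\{u=0\}}.
\end{align*}

There is thus no small parameter, no approximate solution to correct, and no use of the list of groups or of their resolution graphs. The cyclic case is proved along with the others. We quote two classical results, both stated in Section \ref{blocks}: Kronheimer's construction, and Lipman's criterion for a line bundle to be generated by its sections. The first concerns only Ricci-flat metrics and subgroups of $\SU(2)$. We do not reprove it, and for such subgroups our formula just returns hyperk\"ahler metrics.

\subsection{K\"ahler classes}
Gluing produces metrics in which all but one of the exceptional curves are very small. The present construction has no such restriction.

\begin{theorem}
\label{classes}
The metrics in Theorem \ref{main} can be chosen so that $E_1,\dots,E_k$ have any prescribed positive areas. Hence they exist in every K\"ahler class of $\tX$.
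\end{theorem}

Han--Viaclovsky \cite{HV20} proved existence in every K\"ahler class under a non-collapsing hypothesis. They conjectured that it holds unconditionally, for all complex structures in the versal family. Theorem \ref{classes} confirms this for the complex structure of the minimal resolution; we make no claim about its deformations. For uniqueness within a K\"ahler class, see the recent preprint \cite{Yao26}.

\subsection{Sources of the method}
The passage between two circle quotients of one manifold is the \emph{twist} construction of Joyce \cite{Joy92}, developed by Swann \cite{Swa10}. Its local effect in our situation is also known. In LeBrun's ansatz \cite{LeB91}, which is related to the correspondence of Jones--Tod \cite{JT85}, a circle-invariant scalar-flat K\"ahler metric is given by a solution of the Toda equation and a positive solution of a linear equation. One choice of the latter gives a hyperk\"ahler metric \cite{BF82}, and the twist exchanges it for another. Haydys \cite{Hay08} and Hitchin \cite{Hit14} twist hyperk\"ahler manifolds with a circle action of the kind used here by a particular bundle, and in dimension four Hitchin obtains scalar-flat K\"ahler metrics on open sets in this way.

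Proposition \ref{twist} below is a version of these facts, and we prove it directly. What appears to be new is the global part of the argument: the orbifold $N$ of Proposition \ref{orbifold}, and the positivity in Proposition \ref{positive}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Building blocks}
\label{blocks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we collect the known material on which the construction rests. Tensors on an orbifold are understood to be smooth in its uniformizing charts.

\subsection{Kronheimer's metrics}
Let $\Gamma^*\subset\SU(2)$ be a nontrivial finite subgroup, let $x=(x_1,x_2)$ be the coordinates on $\CC^2$, and put $r=|x|$.

\begin{definition}
A \emph{crepant partial resolution} of $\CC^2/\Gamma^*$ is a connected complex orbifold surface $N$ with a proper holomorphic map to $\CC^2/\Gamma^*$, biholomorphic over the complement of the origin, such that $dx_1\wedge dx_2$ extends to a nowhere vanishing holomorphic $2$-form $\Omega$ on $N$.
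\end{definition}

The isotropy groups of $N$ preserve $\Omega$, so the singularities of $N$ are isolated Du Val points. Resolving them minimally gives a surface with trivial canonical bundle, which therefore has no $(-1)$-curves. So $N$ is simply the minimal resolution of $\CC^2/\Gamma^*$ with some set of exceptional curves contracted.

\begin{theorem}[Kronheimer]
\label{kronheimer}
Let $N$ be a crepant partial resolution of $\CC^2/\Gamma^*$. Then $N$ has a K\"ahler form $\omega$, invariant under $x\mapsto e^{i\tau}x$, such that
\begin{align}
\label{HK}
\omega^2=\tfrac12\,\Omega\wedge\overline{\Omega},\qquad \omega=\omega_{Euc}+O(r^{-2})\ \text{ in the coordinates $x$}.
\end{align}
The areas of the exceptional curves of $N$ can be any positive numbers.
\end{theorem}

Since this result is often quoted only for smooth $N$, and in other coordinates at infinity, we recall how the above form is read off from \cite[Sections 2--4]{Kro89}. There a compact group $G$ acts on a flat quaternionic vector space with quadratic moment maps $(\mu_\RR,\mu_\CC)$, and the center of its Lie algebra $\mathfrak g$ is identified with a Cartan subalgebra of type ADE. For $\zeta$ in the closed Weyl chamber,
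\begin{align*}
N_\zeta=\{\mu_\RR=\zeta,\ \mu_\CC=0\}/G
\end{align*}
is a hyperk\"ahler orbifold and a crepant partial resolution of $N_0=\CC^2/\Gamma^*$. The areas of the exceptional curves are, up to a fixed factor, the values of the simple roots on $\zeta$, and the curves of area zero are the contracted ones. See also \cite[Section 7.2]{Joy00} and, for $\zeta$ on the walls, \cite[Section 2]{CW24}.

Multiplication by $e^{i\tau}$ preserves the flat metric and both equations, which gives the circle symmetry. The isometry $\CC^2/\Gamma^*\to N_0$ comes from a complex linear map $x\mapsto m(x)$, and $G$ acts freely at $m(x)$ for $x\neq0$. For $|x|=1$ and small $\zeta$, the implicit function theorem therefore gives a smooth $h(x,\zeta)\in i\mathfrak g$ with $h(x,0)=0$ and $\mu_\RR(e^hm(x))=\zeta$. By homogeneity, for any fixed $\zeta$ and large $r$, the point of $N_\zeta$ over $x$ is represented by
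\begin{align*}
e^{h(x/r,\,\zeta/r^2)}\,m(x)=m(x)+O(r^{-1}).
\end{align*}
Under this map the flat K\"ahler form pulls back to $\omega_{Euc}+O(r^{-2})$. The flat holomorphic symplectic form, being basic for $G^\CC$ on $\mu_\CC^{-1}(0)$, pulls back to $dx_1\wedge dx_2$. This gives \eqref{HK}. An independent, analytic construction of these orbifold metrics is in \cite[Theorem 1.1 and Section 7]{Fau18}.

\subsection{The Poisson equation}
The only differential equation we have to solve is the following standard one.

\begin{lemma}
\label{poisson}
Let $(N,\omega)$ be as in Theorem \ref{kronheimer}, and let $f$ be smooth with compact support. Then $\Delta\varphi=f$ has a unique smooth solution with $\varphi=O(r^{-2})$.
\end{lemma}

\begin{proof}
The function $\psi=r^{-2}-r^{-3}$ satisfies $\Delta\psi=-3r^{-5}+O(r^{-6})$. Fix $R$ so that $\psi>0$, $\Delta\psi<0$ and $f=0$ for $r\geq R$. For $n>R$, solve $\Delta\varphi_n=f$ on $\{r\leq n\}$ with zero boundary values, and put $M_n=\max_{r\leq R}|\varphi_n|$. The maximum principle gives $|\varphi_n|\leq M_n\psi/\psi(R)$ on $\{R\leq r\leq n\}$.

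If $M_n$ were unbounded, a subsequence of $\varphi_n/M_n$ would converge to a nonzero harmonic function tending to $0$ at infinity, which is impossible. So a subsequence of $\varphi_n$ converges to a solution bounded by $Cr^{-2}$. Schauder estimates on rescaled annuli bound its derivatives, and the maximum principle gives uniqueness.
\end{proof}

\subsection{Two-forms on the minimal resolution}
We write $z=(z_1,z_2)$ for the coordinates on the copy of $\CC^2$ on which $\Gamma$ acts. Minimality of $\tX$ enters the proof through the next lemma.

\begin{lemma}
\label{generated}
The canonical bundle $K_{\tX}$ has holomorphic sections $s_1,\dots,s_n$ with no common zero which, away from $E$, have the form $s_j=f_j(z)\,dz_1\wedge dz_2$ for homogeneous polynomials $f_j$.
\end{lemma}

\begin{proof}
Quotient singularities are rational, and their exceptional curves are smooth and rational \cite{Bri68}. On a resolution of a rational surface singularity, a line bundle with nonnegative degree on every exceptional curve is generated by its global sections \cite[Theorem 12.1]{Lip69}. This applies to $K_{\tX}$, since $K_{\tX}\cdot E_j=-2-E_j^2\geq0$ by adjunction and minimality. As $\CC^2/\Gamma$ is affine, finitely many algebraic sections generate $K_{\tX}$ everywhere. Each pulls back to $f\,dz_1\wedge dz_2$ on $\CC^2\setminus\{0\}$, with $f$ a polynomial. Its homogeneous components are linear combinations of its dilates, so they too are sections of $K_{\tX}$. We take these components as the $s_j$.
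\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Group actions on the canonical bundle}
\label{actions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Two commuting actions}
Let $p:Z\to\tX$ be the complement of the zero section in $K_{\tX}$, and let $Z_0=p^{-1}(\tX\setminus E)$. Write $(z,w)$ for the element $w\,dz_1\wedge dz_2$ at the point $z$. A linear map $A$ acts on such pairs by $(z,w)\mapsto(Az,w/\det A)$. With this action,
\begin{align*}
Z_0=\big((\CC^2\setminus\{0\})\times\CC^*\big)/\Gamma,
\end{align*}
and the natural lift of dilation to $Z$ is given on $Z_0$ by $t\cdot(z,w)=(tz,t^{-2}w)$. We use two commuting real vector fields on $Z$, defined by their flows:
\begin{align*}
\eta:\ (z,w)\mapsto(z,e^{i\tau}w),\qquad\qquad \xi:\ (z,w)\mapsto(e^{-i\tau/2}z,e^{i\tau}w).
\end{align*}
Thus $\eta$ rotates the fibers of $p$, and $\xi$ generates the dilations with $|t|=1$.

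The tautological $2$-form $\lambda$ on $Z$ is equal to $p^*\alpha$ at the point $\alpha\in Z$. In any local holomorphic coordinates on $\tX$ we have $\lambda=w\,dz_1\wedge dz_2$, so
\begin{align*}
\Theta=d\lambda=dw\wedge dz_1\wedge dz_2
\end{align*}
is a nowhere vanishing holomorphic $3$-form on all of $Z$. It is invariant under dilations. Putting $x=w^{1/2}z$ on $Z_0$, we compute
\begin{align}
\label{contractions}
\begin{split}
\iota_\eta\Theta&=i\lambda,\\
\iota_\xi\Theta&=iw\,dz_1\wedge dz_2+\tfrac i2\,dw\wedge(z_1dz_2-z_2dz_1)=i\,dx_1\wedge dx_2.
\end{split}
\end{align}

The sections of Lemma \ref{generated} define holomorphic functions $\sigma_j(\alpha)=s_j(p(\alpha))/\alpha$ on $Z$, which have no common zero. On $Z_0$ we have $\sigma_j=f_j(z)/w$. Hence, with $d_j=\deg f_j+2>0$,
\begin{align}
\label{weights}
\sigma_j(t\cdot\alpha)=t^{d_j}\sigma_j(\alpha),\qquad \xi\sigma_j=-\tfrac i2\,d_j\,\sigma_j,\qquad \eta\sigma_j=-i\sigma_j.
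\end{align}

\subsection{The quotient by dilations}
Define a finite subgroup of $\SU(2)$, containing $-1$, by
\begin{align*}
\Gamma^*=\{t\gamma\ :\ t\in\CC^*,\ \gamma\in\Gamma,\ \det(t\gamma)=1\},
\end{align*}
and let $\ell$ be the number of scalar matrices in $\Gamma$.

\begin{proposition}
\label{orbifold}
The quotient $q:Z\to N=Z/\CC^*$ by dilations is a crepant partial resolution of $\CC^2/\Gamma^*$ by means of the map $x=w^{1/2}z$, and $\iota_\xi\Theta=i\,q^*\Omega$.
\end{proposition}

\begin{proof}
The set $S=\{\sum|\sigma_j|^2=1\}$ is a circle bundle over $\tX$, preserved by $\xi$ and $\eta$. Since every $d_j$ is positive, each orbit of $\RR_+\subset\CC^*$ crosses $S$ exactly once, and transversally. So $Z\cong S\times\RR_+$, and $\CC^*$ acts properly. Its stabilizers are finite by \eqref{weights}. Therefore $N$ is a complex orbifold, with charts given by holomorphic slices.

Every orbit in $Z_0$ contains a point $(z,1)$. Two such points lie in the same orbit exactly when they differ by an element of $\Gamma^*$. Hence $x$ identifies $Z_0/\CC^*$ with $(\CC^2\setminus\{0\})/\Gamma^*$. As $\Gamma^*$ acts freely on $\CC^2\setminus\{0\}$, the stabilizer of any point of $Z_0$ consists of the $\ell$ scalars in $\Gamma$. These act trivially on $Z$, and we divide them out of the orbifold groups.

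On $S\cap Z_0$ we have $|w|^2=\sum|f_j(z)|^2$, and so
\begin{align*}
|x|^4=|z|^4\sum|f_j(z)|^2.
\end{align*}
The right side tends to $0$ as $z\to0$. Thus $x$ extends continuously by $0$ to all of $Z$, and the extension is holomorphic by Riemann's theorem. The right side tends to $\infty$ as $z\to\infty$, because the $f_j$ are homogeneous and have no common zero on $S^3$. Thus $x$ is proper on $S$, and hence on $N=q(S)$.

Finally, the holomorphic $2$-form $-i\,\iota_\xi\Theta$ is nowhere zero, is invariant under dilations, and annihilates the tangent spaces of their orbits. It descends to a nowhere vanishing form $\Omega$ on $N$, which extends $dx_1\wedge dx_2$ by \eqref{contractions}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An anti-self-dual form on the ALE orbifold}
\label{ASD}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix a K\"ahler form $\omega$ on $N$ as in Theorem \ref{kronheimer}. The vector field $T=q_*\eta$ generates $x\mapsto e^{i\tau/2}x$, so it preserves $\omega$. Functions and forms on $N$ will be identified with their pullbacks to $Z$. Our convention is $d^cu=-du\circ J$, so that $dd^c=2i\partial\bar\partial$ and $d^c\log|w|=d\arg w$.

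Call a smooth function $u:Z\to\RR$ a \emph{potential} if
\begin{align}
\label{potential}
\eta u=0\qquad\text{and}\qquad u(t\cdot\alpha)=u(\alpha)-2\log|t|.
\end{align}
On $Z_0$, the function $\log|w|$ has these properties. Since $\log|t|$ is pluriharmonic, for any potential $u$ the form $dd^cu$ descends to a closed $(1,1)$-form on $N$.

\begin{lemma}
\label{u}
There is a potential $u$ such that $F=dd^cu$ satisfies $F\wedge\omega=0$, and such that $u=\log|w|+\varphi(x)$ for $r\geq2$, with $\varphi=O(r^{-2})$.
\end{lemma}

\begin{proof}
Since $Z\cong S\times\RR_+$, there is a unique potential $u_1$ which vanishes on $S$. Let $\chi(r)$ be a cutoff function equal to $1$ for $r\leq1$ and to $0$ for $r\geq2$. Then $u_0=\chi u_1+(1-\chi)\log|w|$ is a potential, and $dd^cu_0$ has compact support in $N$. As $dd^c\varphi\wedge\omega=\frac12(\Delta\varphi)\,\omega^2$, Lemma \ref{poisson} gives a function $\varphi=O(r^{-2})$ on $N$ with $dd^c(u_0+\varphi)\wedge\omega=0$. By uniqueness $\varphi$ is $T$-invariant, so we may take $u=u_0+\varphi$.
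\end{proof}

For this $u$, put
\begin{align*}
\theta=d^cu,\qquad a=\theta(\eta).
\end{align*}
The field $-J\xi$ generates the dilations $t=e^{-\tau/2}$, so \eqref{potential} gives
\begin{align}
\label{values}
du(\xi)=du(\eta)=0,\qquad \theta(\xi)=-du(J\xi)=1.
\end{align}
Similarly, $a=-du(J\eta)$ is the derivative of $u$ along the fiberwise scaling $\alpha\mapsto e^\tau\alpha$. It is invariant under dilations, so it is a smooth function on $N$. For $r\geq2$,
\begin{align}
\label{a}
a=1+\tfrac12\,r\partial_r\varphi=1+O(r^{-2}).
\end{align}

\begin{proposition}
\label{positive}
The function $a$ is bounded below by a positive constant.
\end{proposition}

\begin{proof}
Over a zero of $T$, the vector $\eta$ is a real linear combination of $\xi$ and $J\xi$, and \eqref{values} forces $\eta=a\xi$. Apply both sides to a function $\sigma_j$ which is nonzero at the point in question. By \eqref{weights}, we get $a=2/d_j>0$.

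Next, $\theta$ is $\eta$-invariant, so Cartan's formula gives $da=-\iota_TF$. Being primitive of type $(1,1)$, the closed form $F$ is anti-self-dual. Hence $*da=\pm T^\flat\wedge F$, and
\begin{align*}
d*da=\pm\,dT^\flat\wedge F.
\end{align*}
Where $T\neq0$, an anti-self-dual form is determined by its contraction with $T$:
\begin{align*}
F=-|T|^{-2}(1-*)(T^\flat\wedge da).
\end{align*}
Consequently $\Delta a=\langle B,\nabla a\rangle$ on $\{T\neq0\}$, for a smooth vector field $B$ on that set.

Suppose that $\inf a\leq0$. By \eqref{a} the infimum is attained, and by the first paragraph it is attained only where $T\neq0$. The strong maximum principle shows that the set of minimum points is open as well as closed. Then $a$ is a nonpositive constant, contradicting \eqref{a}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The metrics on the minimal resolution}
\label{metrics}
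%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now transfer $\omega$ from $N$ to $\tX$, and then prove the two theorems of the introduction.

\subsection{The twist}
By Proposition \ref{positive}, $u$ increases from $-\infty$ to $\infty$, with positive derivative, along each ray in a fiber of $p$. Since also $\eta u=0$, the hypersurface
\begin{align*}
P=\{u=0\}\subset Z
\end{align*}
is a smooth principal circle bundle over $\tX$, with generator $\eta$. Let $\HH=\ker du\cap\ker\theta\subset TP$. This is a field of complex $2$-planes, and it is transverse to the fibers of both $p$ and $q$, because $\theta(\eta)=a$ and $\theta(\xi)=1$ are nonzero. So $p_*$ and $q_*$ identify $\HH$ complex linearly with $T\tX$ and with $TN$.

\begin{proposition}
\label{twist}
There is a scalar-flat K\"ahler form $\tom$ on $\tX$ such that, on $P$,
\begin{align}
\label{formula}
p^*\tom=\iota_\eta(\theta\wedge\omega)=a\,\omega-\theta\wedge\iota_T\omega.
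\end{align}
It is invariant under the dilations with $|t|=1$.
\end{proposition}

\begin{proof}
The form $\theta\wedge\omega$ is $\eta$-invariant, and $d(\theta\wedge\omega)=F\wedge\omega=0$. Therefore $\iota_\eta(\theta\wedge\omega)$ is closed and annihilated by $\eta$, and it descends from $P$ to a closed $2$-form $\tom$ on $\tX$. On $\HH$ we have $p^*\tom=a\omega$, so $\tom$ is positive and of type $(1,1)$. The flow of $\xi$ preserves $P$, $\eta$, $\theta$ and $\omega$, which gives the invariance.

We next find the volume form. By \eqref{values}, $\eta-a\xi$ lies in $\HH$. The $(3,0)$-form $\Theta$ vanishes on the complex $2$-plane $\HH$, so $\iota_\eta\Theta=a\,\iota_\xi\Theta$ on $\HH$. In other words, $\lambda=a\Omega$ on $\HH$. By \eqref{HK},
\begin{align*}
p^*\tom^2=a^2\omega^2=\tfrac12\,\lambda\wedge\overline\lambda\qquad\text{on }\HH.
\end{align*}
This says that $\tom^2=\frac12\alpha\wedge\overline\alpha$ for every $\alpha\in P$. So $P$ is the unit circle bundle of the norm which $\tom$ induces on $K_{\tX}$, normalized by $\frac12\alpha\wedge\overline\alpha=|\alpha|^2\,\tom^2$.

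Let $\nu(\alpha)=\log|\alpha|$. In local holomorphic coordinates $\nu=\log|w|-\frac12\log\det(\tilde g_{j\bar k})$ up to a constant, so $dd^c\nu=p^*\rho$, where $\rho$ is the Ricci form of $\tom$. Both $\nu$ and $u$ vanish on $P$, and their derivatives along the fiberwise scaling are $1$ and $a$. Hence $d\nu=du/a$, and so $d^c\nu=\theta/a$, at all points of $P$. It follows that on $P$
\begin{align*}
p^*\rho=d(\theta/a)=a^{-1}F-a^{-2}\,da\wedge\theta.
\end{align*}
Restricting to $\HH$, we obtain $p^*(\rho\wedge\tom)=F\wedge\omega=0$. Thus $\rho\wedge\tom=0$, which means that the scalar curvature vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Only the behavior of $\tom$ at infinity remains to be checked. We work in the cover $(\CC^2\setminus\{0\})\times\CC^*$ of $Z_0$. For $r>2$, the equation of $P$ is $|w|=e^{-\varphi(x)}$, so the section of $P$ on which $w>0$ is parametrized by
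\begin{align*}
x\longmapsto(z,w)=\big(e^{\varphi(x)/2}x,\ e^{-\varphi(x)}\big).
\end{align*}
The map $x\mapsto z=x+O(r^{-1})$ preserves rays, and $r\partial_r\log|z|=a>0$ by \eqref{a}. It is therefore a diffeomorphism between neighborhoods of infinity, with inverse $x=z+O(|z|^{-1})$.

On this section, $\theta=d\arg w+d^c\varphi$ restricts to $d^c\varphi=O(r^{-3})$, while $\iota_T\omega=O(r)$. By \eqref{formula}, \eqref{a} and \eqref{HK}, in the coordinates $x$ we have
\begin{align*}
\tom=a\,\omega-d^c\varphi\wedge\iota_T\omega=\omega_{Euc}+O(r^{-2}).
\end{align*}
Substituting $x=z+O(|z|^{-1})$ gives $\tom=\omega_{Euc}+O(|z|^{-2})$ in the coordinates $z$. These are holomorphic on $\tX$, so the metric satisfies $\tilde g=g_{Euc}+O(|z|^{-2})$. Since $\pi$ is proper, $\tilde g$ is complete, and it is ALE of order $2$ with group at infinity $\Gamma$. Together with Proposition \ref{twist}, this proves Theorem \ref{main}. \qed

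\subsection{Proof of Theorem \ref{classes}}
Each $E_j$ is invariant under dilations, because $\CC^*$ is connected. So the exceptional curves of $N$ are the $k$ distinct curves $C_j=q(p^{-1}(E_j))$. The compact $3$-manifold $P_j=P\cap p^{-1}(E_j)$ is fibered over $E_j$ by the orbits of $\eta$, which have period $2\pi$. It is also fibered over $C_j$ by the orbits of $\xi$, which have period $4\pi/\ell$ except over the finitely many orbifold points. By \eqref{formula},
\begin{align*}
(\theta/a)\wedge p^*\tom=\theta\wedge\omega,
\end{align*}
and this is a volume form on $P_j$. Integrating it along each of the two fibrations gives
\begin{align*}
2\pi\int_{E_j}\tom=\frac{4\pi}{\ell}\int_{C_j}\omega.
\end{align*}
By Theorem \ref{kronheimer}, the integrals on the right can be any positive numbers. Since $\tX$ retracts onto $E$, a class in $H^2(\tX;\RR)$ is determined by its values on the $E_j$, so every K\"ahler class is obtained. \qed

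\begin{remark}
As an illustration, let $\Gamma$ be the group of scalars of order $\ell\geq2$. Then $\tX=\mathcal O(-\ell)$ and $\Gamma^*=\{\pm1\}$, and $N$ is the Eguchi--Hanson space, with its usual radial coordinate $s\geq1$. Here $a=1+(2/\ell-1)s^{-2}$. Up to the constant factor $2/\ell$, formula \eqref{formula} gives the metric of \cite{LeB88}, whose radial coordinate $\varrho\geq1$ is $\varrho^2=\ell as^2/2$.
\end{remark}

\end{document}
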